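# A Weyl inequality for matrix polynomials, and the best constant in tropical log-majorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Sharify proved that the eigenvalues of a matrix polynomial are log-majorized by tropical roots built from the norms of its coefficients. Their bound loses a factor that depends on the dimension and on the conditioning of the constant coefficient. We prove a stronger inequality, using tropical roots built from all the singular values. It has no conditioning factor, loses less than a factor 2 per eigenvalue in every dimension, and reduces to Weyl's inequality in degree one. We show that the best constant is attained by polynomials with unitary coefficients. We compute it exactly at both ends of the spectrum, which covers all quadratic problems, and asymptotically in the bulk. In the scalar case, Pólya's constant turns out to be asymptotically optimal, but not optimal for any product of two or more roots.

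## 1. Known results

Let $P(z)=A_0+A_1z+\dots+A_dz^d$, with $A_j\in\mathbb C^{n\times n}$, $d\ge1$, $\det A_0\ne0$ and $A_d\neq 0$. Put $N=nd$. The eigenvalues $\zeta_1,\dots,\zeta_N$ are the zeros of $\det P$, completed by $\infty$ and ordered by nondecreasing modulus. Throughout, $1\le K\le N$ and $k=K/n$.

Given a norm on matrices, the tropical roots $\alpha_1\le\dots\le\alpha_d$ are defined by
$$\max_j\|A_j\|x^j=\|A_0\|\prod_{l=1}^d\max(1,x/\alpha_l)\qquad(x>0).$$
Put $\bar\alpha_l=\alpha_{\lceil l/n\rceil}$ and $c=|\det A_0|/\|A_0\|^n$. Akian, Gaubert and Sharify [2, Theorem 4.4] proved that
$$|\zeta_1\cdots\zeta_K|\ \ge\ \frac{c\,\bar\alpha_1\cdots\bar\alpha_K}{\Gamma(k)^n},\qquad \Gamma(k)=\sqrt{\frac{(k+1)^{k+1}}{k^k}}. \tag{1}$$
This holds for every norm that dominates the normalized Frobenius norm $n^{-1/2}\|\cdot\|_F$, in particular for the spectral norm. Their Proposition 3.6 allows $\Gamma(k)$ to be replaced by
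$$\Gamma_d(k)=\inf_{r>0}\ r^{-k}\Big(\sum_{j=0}^dr^{2j}\Big)^{1/2}\le\Gamma(k).$$
They also give variants for sparse polynomials and separated tropical roots, and a conditional reverse inequality. For $n=1$, (1) is Pólya's improvement of a bound of Hadamard, published by Ostrowski [12].

To my knowledge these are the best bounds of this kind so far. Related work is as follows.

- Bounds of Cauchy and Pellet type [4, 6, 9, 11] place the eigenvalues in annuli. Apart from the extreme radii, they need dominance or separation hypotheses.
- The paper [1] bounds products of eigenvalues of a single matrix in terms of its entries.
- For $d=1$, the inequalities of Weyl and Horn [7, 14] bound these products by singular values.
- Bounds for power sums of eigenvalues of quadratic pencils in terms of Schatten norms appear in [5].

## 2. New results

Let $\sigma_{1j}\ge\dots\ge\sigma_{nj}$ be the singular values of $A_j$. Define
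$$T(x)=\text{the product of the $n$ largest of the $n(d+1)$ numbers }\sigma_{ij}x^j .$$
This is a maximum of monomials of degree at most $N$, with constant term $|\det A_0|$. It therefore factors uniquely as
$$T(x)=|\det A_0|\prod_{l=1}^N\max(1,x/\beta_l),\qquad 0<\beta_1\le\dots\le\beta_N\le\infty .$$

Let $\varphi_d$ be the positive root of $\varphi^d=\varphi^{d-1}+\dots+\varphi+1$. Thus $\varphi_1=1$, $\varphi_2$ is the golden ratio, and $\varphi_d$ increases to $2$.

Finally, let $W=W(n,d,K)$ be the maximum of $|\zeta_1\cdots\zeta_K|^{-1}$ over all $n\times n$ polynomials of degree $d$ whose $d+1$ coefficients are unitary.

**Theorem 1.**

(a) *For every $P$ and $K$,*
$$|\zeta_1\cdots\zeta_K|\ \ge\ \frac{\beta_1\cdots\beta_K}{W},\qquad W\le\min\big\{\varphi_d^{\,K},\ \varphi_d^{\,N-K},\ \Gamma_d(k)^n\big\}. \tag{2}$$

(b) *For the spectral norm,*
$$\beta_1\cdots\beta_K\ge c_K\,\bar\alpha_1\cdots\bar\alpha_K,\qquad c_K:=\prod_{i=1}^{\min(K,n)}\frac{\sigma_{n+1-i,0}}{\sigma_{1,0}}\ \ge\ c .$$

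(c) *For every $P$ and $K$, there is a polynomial with diagonal coefficients and the same singular values $\sigma_{ij}$ whose eigenvalues satisfy $|\zeta_1\cdots\zeta_K|\le\beta_1\cdots\beta_K$.*

Parts (a) and (b) contain (1) for the spectral norm. Other norms are treated in Remark 6. By (c), no lower bound that depends only on the singular values can exceed $\beta_1\cdots\beta_K$.

For $d=1$ we have $W=1$ and $\beta_l=\sigma_{n+1-l,0}/\sigma_{l,1}$, so (2) is the Weyl–Horn inequality. For every $d$, (2) says that $(1/|\zeta_l|)$ is weakly log-majorized by $(\varphi_d/\beta_l)$. By contrast, for fixed $K$ the constant $\Gamma(k)^n\ge (n/K)^{K/2}$ in (1) is unbounded in $n$.

*Example.* Let $d=2$, $\sigma_{ij}=i^{-j}$, $K=3m$ and $n\ge K$. Then $T(x)=\prod_{i\le m}\max(1,x/i)^3$ for $x\le m+1$, and (2) gives
$$|\zeta_1\cdots\zeta_{3m}|\ge (m!)^3\varphi_2^{-3m}.$$
For both the spectral and the normalized Frobenius norm, $\alpha_1\le n^{1/4}$. So the right side of (1) tends to $0$ as $n\to\infty$.

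Polynomials with unitary coefficients have $c=\alpha_l=\beta_l=1$. Hence Theorem 1 shows that **$W$ is exactly the best constant in (2), and also in (1) for the spectral norm.** The next theorem evaluates it.

**Theorem 2.**

(a) *If $\min(K,N-K)\le n$, then $W=\varphi_d^{\min(K,N-K)}$. For $d\le 2$ this covers every $K$.*

(b) *If $K\ne n$, then $\sup_dW(n,d,K)<\Gamma(k)^n$. If $K=n$, equality holds.*

(c) *As $\min(k,d-k)\to\infty$, we have $W^{1/n}/\Gamma_d(k)\to1$, uniformly in $n$.*

Take $n=1$ and note that $\Gamma_d(k)\to\Gamma(k)$ as $d\to\infty$. The best constant in the Hadamard–Pólya inequality is thus strictly smaller than Pólya's for every $k\ge2$, and it is asymptotic to $\sqrt{ek}$. I do not obtain a closed form for $W$ when $n<K<N-n$, and for $K>n$ the gap in (b) is not quantified.

The last result is a reverse inequality with an optimal constant.

**Theorem 3.** *Use the spectral norm. Let $0<k<d$ be an integer with $A_k$ invertible, and put $\kappa_i=\sigma_{1k}/\sigma_{ik}$. Suppose that $\delta:=\alpha_k/\alpha_{k+1}\le(1+2\kappa_n)^{-2}$. Set*
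$$G(\kappa)=\tfrac12\Big(1+(1+2\kappa)\delta+\sqrt{(1-\delta)\big(1-(1+2\kappa)^2\delta\big)}\Big).$$
*Then*
$$\prod_{i=1}^nG(\kappa_i)\ \le\ \frac{|\zeta_1\cdots\zeta_{nk}|}{\beta_1\cdots\beta_{nk}}\ \le\ \prod_{i=1}^nG(\kappa_i)^{-1}\ <\ 2^n .$$
*For given $\delta,\kappa_1,\dots,\kappa_n$, the upper bound $\prod_iG(\kappa_i)^{-1}$ is the best one valid for all $k$ and $d$.*

This separation condition is the one used for annuli in [11]. Both bounds tend to $1$ as $\delta\to0$. In the same normalization, the reverse inequality [2, Theorem 6.1] has constant at least $\binom{nd}{nk}$ and needs $\delta$ to be exponentially small in $n$. Its hypothesis can, however, be weaker than ours, for instance when $n=1$.

## 3. A transference lemma

The symbol $\int$ denotes the mean over $|z|=1$. For a scalar polynomial $q$ of degree at most $N$, put
$$M(q,r)=\exp\int\log|q(rz)|,\qquad \Phi_K(q)=\inf_{r>0}r^{-K}M(q,r).$$
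Both are $0$ if $q=0$. For an $n\times n$ polynomial $Q$ of degree at most $d$, with no invertibility assumption, write $\Phi_K(Q)=\Phi_K(\det Q)$.

Jensen's formula gives $M(\det P,r)=|\det A_0|\prod_l\max(1,r/|\zeta_l|)$. Minimizing this expression and the analogous one for $T$, we get
$$\Phi_K(P)=\frac{|\det A_0|}{|\zeta_1\cdots\zeta_K|},\qquad \inf_{x>0}x^{-K}T(x)=\frac{|\det A_0|}{\beta_1\cdots\beta_K}. \tag{3}$$
The second infimum is attained at $x=\beta_K$ if $\beta_K<\infty$.

We also need the matrix form of Landau's inequality from [2]. For $Q=\sum_j B_jz^j$,
$$M(\det Q,r)^{2/n}\le\int\frac1n\|Q(rz)\|_F^2=\frac1n\sum_j\|B_j\|_F^2\,r^{2j}. \tag{4}$$
This is the arithmetic–geometric mean inequality for the squared singular values of $Q$ along the circle, followed by Parseval's identity. Equality forces $Q^*Q$ to be a constant multiple of $I$ on the circle of radius $r$. The same holds for power series converging on a larger disc.

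**Lemma 4.** *Let $\pi_m(q)$ be the coefficient of $z^{mK}$ in $\prod_{\omega^m=1}q(\omega z)$. Then*
$$|\pi_m(q)|\le\binom NK\Phi_K(q)^m,\qquad \Phi_K(q)=\limsup_{m\to\infty}|\pi_m(q)|^{1/m}.$$
*Moreover, $\Phi_K$ is continuous.*

*Proof.* Write $q=\prod_{l=1}^N(a_l+b_lz)$. For each $K$-element set $S\subseteq\{1,\dots,N\}$, put $y_S=\prod_{l\in S}b_l\prod_{l\notin S}a_l$. We claim that $\Phi_K(q)=\max_S|y_S|$.

This is clear for $q=0$. Otherwise, order the factors so that $|a_l/b_l|\in[0,\infty]$ is nondecreasing. We have
$$r^{-K}M(q,r)=r^{-K}\prod_l\max(|a_l|,|b_l|r)\ge|y_S|$$
for every $S$. The left side tends to $|y_{\{1,\dots,K\}}|$ as $r\to|a_K/b_K|$, which proves the claim.

Since $\prod_{\omega^m=1}(a+b\omega z)=a^m-(-bz)^m$,
$$\pi_m(q)=(-1)^{(m+1)K}\sum_Sy_S^m .$$
This gives the first assertion. The second follows by computing the radius of convergence at $0$ of $\sum_S(1-y_Sw)^{-1}$. By Newton's identities, the $y_S$ are the roots of a monic polynomial whose coefficients depend continuously on $q$. Hence $\Phi_K$ is continuous. ∎

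**Lemma 5 (transference).** *Let $q_t$ be a polynomial of degree at most $N$ whose coefficients are polynomials in $t\in\mathbb C^L$, of degree at most one in each $t_l$. For all $\tau_1,\dots,\tau_L>0$,*
$$\Phi_K(q_t)\le\prod_{l=1}^L\max\Big(1,\frac{|t_l|}{\tau_l}\Big)\cdot\max_{|u_1|=\tau_1,\dots,|u_L|=\tau_L}\Phi_K(q_u).$$

*Proof.* A polynomial $p$ of one variable and degree at most $m$ satisfies
$$|p(t)|\le\max(1,|t|/\tau)^m\max_{|u|=\tau}|p(u)| .$$
This is the maximum principle, applied to $p$ inside the circle and to $t^{-m}p(t)$ outside it.

The polynomial $\pi_m(q_t)$ has degree at most $m$ in each $t_l$. Applying the bound to one variable at a time, and then Lemma 4, gives
$$|\pi_m(q_t)|\le\prod_l\max(1,|t_l|/\tau_l)^m\cdot\binom NK\max_u\Phi_K(q_u)^m .$$
Take $m$-th roots and the upper limit. ∎

Lemma 4 is Graeffe's root-powering method [12]. It serves here as an elementary substitute for Vesentini's subharmonicity of the spectral radius [13]. The idea of treating singular values as complex variables, used next, comes from Nelson's proof of von Neumann's inequality [10].

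## 4. Proof of Theorem 1

**(a)** Take singular value decompositions $A_j=U_j\operatorname{diag}(\sigma_{1j},\dots,\sigma_{nj})V_j$, and set
$$P_t(z)=\sum_{j=0}^dU_j\operatorname{diag}(t_{1j},\dots,t_{nj})V_j\,z^j .$$
Each $t_{ij}$ multiplies a matrix of rank one. Hence $\det P_t$ has degree at most one in each $t_{ij}$, and Lemma 5 applies.

Fix $x>0$. Let $\tau$ be the $n$-th largest of the numbers $\sigma_{ij}x^j$. It is positive because $A_0$ is invertible. Choose $\tau_{ij}=\tau x^{-j}$, so that
$$\prod_{i,j}\max(1,\sigma_{ij}/\tau_{ij})=T(x)/\tau^n .$$
If $|u_{ij}|=\tau_{ij}$ for all $i,j$, then $P_u(z)=\tau Q(z/x)$ for a polynomial $Q$ with unitary coefficients. Therefore
$$\Phi_K(P_u)=\tau^nx^{-K}\Phi_K(Q)\le\tau^nx^{-K}W.$$
Lemma 5 now gives $\Phi_K(P)\le Wx^{-K}T(x)$. Minimizing over $x$ and using (3) proves the first inequality in (2).

For later use, the same argument with all $\tau_{ij}=1$ shows that
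$$\Phi_K(Q)\le W\quad\text{if $\deg Q\le d$ and all coefficients of $Q$ have spectral norm at most }1. \tag{5}$$

To bound $W$, let $Q$ have unitary coefficients. Inequality (4) gives $\Phi_K(Q)\le\Gamma_d(k)^n$. If $Q(\zeta)v=0$ for a unit vector $v$, then $1\le|\zeta|+\dots+|\zeta|^d$, so $|\zeta|\ge1/\varphi_d$. This is Cauchy's bound, as in [6], and it gives $W\le\varphi_d^K$.

The product of all $N$ eigenvalues of $Q$ has modulus $1$. Also, $z^dQ(1/z)$ has unitary coefficients and the reciprocal eigenvalues. Hence
$$W(n,d,K)=W(n,d,N-K), \tag{6}$$
with the convention $W(n,d,0)=1$. This gives $W\le\varphi_d^{N-K}$.

**(b)** We have
$$T(x)\le\big(\max_j\|A_j\|x^j\big)^n=\|A_0\|^n\prod_{l=1}^N\max(1,x/\bar\alpha_l).$$
By (3), $\beta_1\cdots\beta_K\ge c\,\bar\alpha_1\cdots\bar\alpha_K$. This is the claim for $K\ge n$.

For $K<n$, rescale $P$ and $z$ so that $\|A_0\|=\alpha_1=1$. Then $\|A_j\|\le1$ for all $j$. At $x=\sigma_{n+1-K,0}\le1$, every number $\sigma_{ij}x^j$ with $j\ge1$ is at most $x$. Thus $T(x)\le\sigma_{1,0}\cdots\sigma_{n-K,0}\,x^K$, and (3) gives the claim.

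**(c)** We may assume $x:=\beta_K<\infty$. Call a set $S$ of $n$ pairs $(i,j)$ *optimal* if $\prod_{(i,j)\in S}\sigma_{ij}x^j=T(x)$, and call $\sum_{(i,j)\in S}j$ its *weight*.

The least and greatest weights of optimal sets are the one-sided derivatives of $\log T$ with respect to $\log x$. They are therefore $\#\{l:\beta_l<x\}<K$ and $\#\{l:\beta_l\le x\}\ge K$. Optimal sets differ only in the choice among tied values, so any two are connected by single exchanges through optimal sets. Consequently there are optimal sets $S'\cup\{a\}$ and $S'\cup\{b\}$ with weights $w^-<K\le w^+$. The pairs $a$ and $b$ have different indices $j$.

For each $j$, arrange $\sigma_{1j},\dots,\sigma_{nj}$ along the diagonal of the $j$-th coefficient. Do this so that the $n-1$ pairs of $S'$ occupy positions $1,\dots,n-1$, one each, and both $a$ and $b$ occupy position $n$. Setting all other entries to zero gives a polynomial $P'$ with
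$$\det P'(z)=T(x)\big((z/x)^{w^-}+(z/x)^{w^+}\big).$$
Hence $\Phi_K(P')=x^{-K}T(x)$.

Apply Lemma 5 to $P'$, with one variable for each diagonal position assigned a nonzero $\sigma_{ij}$, and with radii $\sigma_{ij}$. It yields a diagonal polynomial $Q$ with the prescribed singular values and $\Phi_K(Q)\ge x^{-K}T(x)$. By (3), this is the claim. ∎

**Remark 6 (other norms and the other bounds of [2]).** Fix $r,\tau>0$ and put $s_{ij}=\sigma_{ij}r^j$. Apply Lemma 5 to the variables $t_{ij}$ with $\sigma_{ij}>0$, using radii $\min(\sigma_{ij},\tau r^{-j})$, and then apply (4). The result is
$$\frac{|\det A_0|}{|\zeta_1\cdots\zeta_K|}\le r^{-K}\prod_{i,j}\max\Big(1,\frac{s_{ij}}\tau\Big)\cdot\Big(\frac1n\sum_{i,j}\min(s_{ij},\tau)^2\Big)^{n/2}. \tag{7}$$
For $\tau\ge\max s_{ij}$, this is [2, Lemma 2.6] for the normalized Frobenius norm. That lemma implies (1), and its sparse and separated variants, for every dominating norm. So (7) contains all these bounds. If $\max s_{ij}^2>\frac1n\sum s_{ij}^2$, differentiation in $\log\tau$ shows that taking $\tau$ slightly below $\max s_{ij}$ makes the right side strictly smaller.

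## 5. Proof of Theorem 2

### Part (a)

The polynomial $(1-z-\dots-z^d)I$ has the eigenvalue $1/\varphi_d$ with multiplicity $n$. Together with (2), this gives $W=\varphi_d^K$ for $K\le n$. The other end follows from (6). ∎

### Part (b)

For $K=n$, part (a) gives $\sup_dW=2^n=\Gamma(1)^n$. Conversely, suppose that polynomials $Q_\nu$ with unitary coefficients satisfy $\Phi_K(Q_\nu)\to\Gamma(k)^n$. We show that $k=1$.

Put $r^2=k/(k+1)$. Then $\sum_{j\ge0}r^{2j}=k+1$ and $\Gamma(k)=r^{-k}\sqrt{k+1}$. Hence
$$\liminf_\nu M(\det Q_\nu,r)^{2/n}\ge k+1 .$$
By (4), the degrees of the $Q_\nu$ tend to infinity. A subsequence converges locally uniformly in the unit disc to a series $F(z)=\sum_{j\ge0}U_jz^j$ with all $U_j$ unitary.

The functions $\log|\det Q_\nu|$ are uniformly bounded above on $|z|=r$. Fatou's lemma therefore gives $M(\det F,r)^{2/n}\ge k+1$. Thus equality holds in (4), and
$$F(z)^*F(z)=(k+1)I\qquad(|z|=r).$$

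The function $H(z)=\sum_jU_j^*r^{2j}z^{-j}$ is holomorphic for $|z|>r^2$, including at $\infty$, and equals $F^*$ on $|z|=r$. So $(k+1)H^{-1}$ continues $F$ meromorphically to the whole sphere. Hence $F$ is rational, and $F(\infty)=(k+1)U_0$.

Let $V(j)$ be the $j$-th Taylor coefficient of $F-F(\infty)$. By partial fractions,
$$V(j)=\sum_\lambda R_\lambda(j)\lambda^j\qquad\text{for all }j\ge0,$$
with finitely many nonzero $\lambda$ and matrix polynomials $R_\lambda$. The sequence $V(j)^*V(j)-I$ has the same form. It therefore satisfies a linear recurrence with constant scalar coefficients that can be run backwards.

This sequence vanishes for all $j\ge1$, because $V(j)=U_j$ there. So it also vanishes at $j=0$. But $V(0)=U_0-(k+1)U_0=-kU_0$, and therefore $k=1$. ∎

### Part (c)

We first construct polynomials that nearly attain equality in (4). For $r=1$ this is classical [3]. The construction is a weighted version of the quadratic-phase polynomials studied by Littlewood [8].

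**Lemma 7.** *Let $0<r\le1$ and $Z=\sum_{j=0}^mr^{2j}$. There is a polynomial $g$ of degree at most $m$, with coefficients of modulus at most $1$, such that $M(g,r)\ge(1-o(1))\sqrt Z$. Here $o(1)\to0$ as $Z\to\infty$, uniformly in $m$ and $r$.*

*Proof.* Below, $C$ denotes absolute constants and $\mathbf e(x)=e^{2\pi ix}$. Put
$$p_j=r^{2j}/Z,\qquad s_j=p_0+\dots+p_{j-1}\le j/Z,\qquad \eta=Z^{-1/3}.$$
Let $D\le m$ be the largest index with $s_D\le1-\eta$, and set
$$f(z)=\sum_{j=0}^D\sqrt{p_j}\ \mathbf e(s_0+\dots+s_{j-1})\,z^j .$$
Let $\gamma_h$ be the Fourier coefficients of $|f|^2$ on the unit circle. Then $\gamma_0=s_{D+1}\in(1-\eta,1]$.

Fix $1\le h\le D$. Put $\psi_j=s_j+\dots+s_{j+h-1}$ and $\theta_j=\psi_{j+1}-\psi_j=r^{2j}s_h$. Then
$$\gamma_h=\sum_{j=0}^{D-h}\sqrt{p_jp_{j+h}}\ \mathbf e(\psi_j)=\frac{r^h}{Zs_h}\,\Sigma_h,\qquad \Sigma_h:=\sum_{j=0}^{D-h}\theta_j\,\mathbf e(\psi_j).$$
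The arithmetic–geometric mean inequality gives $Zs_h\ge hr^{h-1}$, so $|\gamma_h|\le|\Sigma_h|/h$. We estimate $\Sigma_h$ in two ways.

First, we use the Kusmin–Landau argument. With $u(\theta)=\theta/(\mathbf e(\theta)-1)$,
$$\theta_j\,\mathbf e(\psi_j)=u(\theta_j)\big(\mathbf e(\psi_{j+1})-\mathbf e(\psi_j)\big).$$
On $(0,1)$ we have $|u|\le C/(1-\theta)$ and $|u'|\le C/(1-\theta)^2$. The $\theta_j$ are monotone and lie in $(0,s_h]$. Summation by parts gives $|\Sigma_h|\le C/(1-s_h)$. Hence
$$|\gamma_h|\le C/h\quad(h\le Z/2),\qquad |\gamma_h|\le C/(\eta h)\quad(h\le D). \tag{8}$$

Second, $\Sigma_h$ is a Riemann sum of mesh at most $h/Z$ for the integral of $\mathbf e(x)$ over $[\psi_0,\psi_{D-h+1}]\subseteq[0,h]$. The endpoints satisfy $\psi_0\le h^2/Z$ and $h-\psi_{D-h+1}\le h(\eta+h/Z)$. Since the integral over $[0,h]$ vanishes,
$$|\gamma_h|\le C(\eta+h/Z). \tag{9}$$

Use (9) for $h\le1/\eta$ and (8) for larger $h$. Parseval's identity gives
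$$\int(|f|^2-1)^2\le\eta^2+C\big(\eta+\eta+\eta^{-2}Z^{-1}\big)=O(\eta).$$
For $y\ge0$ and $Z\geq 2$ we have $|\log\max(y,Z^{-2})|\le C|y-1|\log Z$. By the Cauchy–Schwarz inequality,
$$\int\log\max(|f|,1/Z)\ge-C\sqrt\eta\,\log Z=-o(1).$$
Now $\log\max(|w|,1/Z)$ is the mean of $\log|w+\omega/Z|$ over $|\omega|=1$. So some such $\omega$ satisfies $M(f+\omega/Z,1)\ge1-o(1)$. Take
$$g(z)=\frac{\sqrt Z}{1+Z^{-1/2}}\Big(f(z/r)+\frac\omega Z\Big).\qquad ∎$$

*Proof of (c).* The upper bound is part of (2). By (6) and the identity $\Gamma_d(k)=\Gamma_d(d-k)$, we may assume $k\le d/2$. Fix $0<\varepsilon<1/2$ and let $k\to\infty$. All estimates below are uniform in $n$ and $d$.

*Step 1: choice of the radius.* Put $m=\lceil(1-\varepsilon)d\rceil$ and $\mu=(1-\varepsilon)k\le m/2$. Let $X$ be the random variable on $\{0,\dots,m\}$ with probabilities $p_j=r^{2j}/Z$. By continuity, we can choose $r\in(0,1]$ so that $\mathbb EX=\mu$.

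For $0\le h\le m$ we have $p_h\le1/Z$ and $\Pr(X\ge h)\le r^{2h}=Zp_h$. It follows that, for all integers $h\ge0$,
$$1-h/Z\le\Pr(X\ge h)\le(1-1/Z)^h .$$
Summing over $h\ge1$, with the positive part on the left, gives $(Z-1)/2\le\mu\le Z-1$. Thus $Z\asymp k$. Since $r^2\ge1-1/Z$, we also get $\log(1/r)\le1/(2\mu)\le1/k$.

The tail bound implies $\mathbb EX^l\le l!\,Z^l$. Hence
$$\mathbb Ee^{tX}\le1+t\mu+2t^2Z^2\qquad(|t|\le1/(2Z)). \tag{10}$$

*Step 2: counting zeros.* Take $g$ from Lemma 7, so that $\log M(g,r)\ge\frac12\log Z-\vartheta^2$ with $0<\vartheta=o(1)$. Let $\nu$ be the number of zeros of $g$ in $|z|\le r$. Jensen's formula and (4) give, for every real $s$,
$$e^{\nu s}M(g,r)\le M(g,re^s)\le\big(Z\,\mathbb Ee^{2sX}\big)^{1/2}. \tag{11}$$
By (10), $(\nu-\mu)s\le\vartheta^2+4s^2Z^2$ for $|s|\le1/(4Z)$. Taking $s=\pm\vartheta/Z$ yields $|\nu-\mu|\le5\vartheta Z=o(k)$. Therefore $k-\nu=(\varepsilon+o(1))k$.

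*Step 3: the matrix polynomial.* Choose $k_1,\dots,k_n\in\{\lfloor k\rfloor,\lceil k\rceil\}$ with sum $K$, and put
$$Q(z)=g(z)\operatorname{diag}\big(z^{k_1-\nu},\dots,z^{k_n-\nu}\big).$$
Since $d-m\ge2\varepsilon k-1$, we have $0\le k_i-\nu\le d-m$ for large $k$. So (5) applies to $Q$. Together with the left inequality in (11), it gives
$$W^{1/n}\ge\Phi_K(Q)^{1/n}=r^{-\nu}M(g,r)\ge(1-o(1))\,r^{-\nu}\sqrt Z .$$
Because $r^{2j}$ is nonincreasing in $j$,
$$\Gamma_d(k)\le r^{-k}\sqrt{Z(d+1)/(m+1)}\le r^{-k}\sqrt{Z/(1-\varepsilon)}.$$
Consequently
$$\frac{W^{1/n}}{\Gamma_d(k)}\ge(1-o(1))\,r^{k-\nu}\sqrt{1-\varepsilon}\ge(1-o(1))\,e^{-\varepsilon}\sqrt{1-\varepsilon}.$$
Since $\varepsilon$ is arbitrary, (c) follows. ∎

## 6. Proof of Theorem 3

Put $t=\sqrt\delta$ and $x=\sqrt{\alpha_k\alpha_{k+1}}$. The maximum of $\|A_j\|y^j$ over $j$ is attained at $j=k$ for all $y\in[\alpha_k,\alpha_{k+1}]$. So the matrices $E_j=A_{k+j}x^j/\|A_k\|$, for $-k\le j\le d-k$, satisfy $\|E_j\|\le t^{|j|}$.

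Since $t<1/\kappa_n$, it follows that $T(x)=|\det A_k|x^{nk}$. Also $T(y)\ge|\det A_k|y^{nk}$ for every $y>0$. By (3),
$$\beta_1\cdots\beta_{nk}=|\det A_0|/|\det A_k| .$$

Let $B=\|A_k\|A_k^{-1}$, whose singular values are the $\kappa_i$. Then
$$P(xz)=(xz)^kA_k\big(I+Y(z)\big),\qquad Y(z)=B\sum_{j\ne0}E_jz^j .$$
The sum is finite, so on $|z|=1$ we have $\|Y\|<2\kappa_nt/(1-t)\le1$. Hence $\det(I+Y)$ has winding number $0$. It follows that $\det P$ has exactly $nk$ zeros in $|z|<x$ and none on $|z|=x$. Jensen's formula gives
$$\log\frac{|\zeta_1\cdots\zeta_{nk}|}{\beta_1\cdots\beta_{nk}}=-\int\log|\det(I+Y)|=\operatorname{Re}\sum_{m\ge1}\frac{(-1)^m}m\sum_{j_1+\dots+j_m=0}\operatorname{tr}(BE_{j_1}\cdots BE_{j_m}), \tag{12}$$
where all the $j_l$ are nonzero.

By Hölder's inequality for Schatten norms, each trace has modulus at most $t^{|j_1|+\dots+|j_m|}\sum_i\kappa_i^m$. On $|z|=1$, put
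$$\phi(z)=\sum_{j\in\mathbb Z\setminus\{0\}}t^{|j|}z^j=\frac{1-\delta}{|1-tz|^2}-1 .$$
The modulus of (12) is then at most
$$\sum_i\sum_{m\ge1}\frac{\kappa_i^m}m\int\phi^m=-\sum_i\int\log(1-\kappa_i\phi).$$
The interchange is justified because $\kappa_i|\phi|\le1$ and $\log(1-\kappa_i|\phi|)$ has at worst a logarithmic singularity at $z=1$.

For $z=e^{i\theta}$,
$$1-\kappa\phi=\frac{a-2b\cos\theta}{|1-tz|^2},\qquad a=1+(1+2\kappa)\delta,\quad b=(1+\kappa)t .$$
The denominator has geometric mean $1$. The numerator has geometric mean $\frac12\big(a+\sqrt{a^2-4b^2}\big)=G(\kappa)>\frac12$. This proves the inequalities.

For optimality, take $A_k=\operatorname{diag}(1/\kappa_i)$ and $A_j=-t^{|j-k|}I$ for $j\ne k$. Then $\alpha_k=t$ and $\alpha_{k+1}=1/t$. Every term of (12) is positive and equals its majorant. By monotone convergence, the ratio tends to $\prod_iG(\kappa_i)^{-1}$ as $k$ and $d-k$ tend to infinity. ∎
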